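# Scale-smooth maps with invertible differentials: zero sets, images and injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippenko, Zhou and Wehrheim showed that the inverse and implicit function theorems fail in scale calculus. They asked whether local bijectivity can fail, and whether a zero set can branch, when all the relevant differentials are invertible. We show that both can happen. On Sobolev scales we also classify the compact zero sets that occur, up to homeomorphism over the parameter space. We then assume in addition that the inverse differential is sc-smooth. Even then the image can be nowhere dense on every level. Local injectivity then holds on all levels $m\ge2$, and it can fail at every point of levels $0$ and $1$.

## 1. Introduction

### Setting

An *sc-Banach space* $E$ is a sequence of Banach spaces $E_0\supset E_1\supset\cdots$ with compact inclusions, such that the Fréchet space $E_\infty=\bigcap E_i$ is dense in each level $E_i$. Put $E^1=(E_{i+1})_{i\geq 0}$ and $TE=E^1\oplus E$.

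A map $f:E\to F$ is sc$^0$ if it is continuous $E_i\to F_i$ for all $i$. It is sc$^1$ if, in addition, for each $x\in E_1$ there is $df(x)\in\mathcal L(E_0,F_0)$ with
$$\|f(x+v)-f(x)-df(x)v\|_0=o(\|v\|_1),$$
and $Tf(x,v)=(f(x),df(x)v)$ is sc$^0$ from $TE$ to $TF$. It is sc$^{k+1}$ if $Tf$ is sc$^k$, and sc-smooth if this holds for all $k$.

We use two facts from [HWZ2]. Compositions of sc$^k$ maps are sc$^k$ and obey the chain rule. An sc$^k$ map $E\to F$ is also sc$^k$ as a map $E^1\to F^1$.

**Definition.** An sc-smooth map $s:E\to E$ is *nondegenerate* if $ds(x):E_i\to E_i$ is an isomorphism for all $i$ and all $x\in E_{i+1}$. It is *strongly nondegenerate* if moreover
$$E^1\oplus E\to E,\qquad (x,y)\mapsto ds(x)^{-1}y$$
is sc-smooth. A *nondegenerate family* is an sc-smooth map $h:\mathbb R^d\oplus E\to E$ such that every $h_t=h(t,\cdot)$ is nondegenerate.

By the chain rule, every sc-diffeomorphism is strongly nondegenerate.

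### Previous results

The strongest counterexamples I know of are those of Filippenko, Zhou and Wehrheim [FZW], built on the weighted Sobolev scale $H^{i,\delta_i}(\mathbb R)$.

* Their Lemma 2.2 gives a map with $ds(0)=\mathrm{id}$ that is not locally surjective. Its differential is singular arbitrarily near $0$.
* Their Lemma 2.3 gives a nondegenerate *bijection* with discontinuous inverse. It is not strongly nondegenerate.
* Their Theorem 2.5 gives a family $h_t$ whose zero set branches, although $dh_t$ is invertible along the zero set. For each $t>0$, $dh_t$ is singular on a hyperplane between the branches.

They leave two questions open, and I know of no later answer to either.

> **Q1** (after Lemma 2.2). Is an sc-smooth map whose differential is everywhere an sc-isomorphism locally bijective?
>
> **Q2** (Remark 2.6). Can a zero set branch if all partial differentials $dh_t$ are surjective near the branching point?

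Positive results are known under further hypotheses: the sc-Fredholm property [HWZ2], or tame estimates of Nash–Moser type [Ham, Ger].

In Fréchet spaces, counterexamples with invertible derivatives are classical, but they are of a different kind. The exponential map on entire functions is still locally invertible on each Banach level. In the example of [LZ], the loss of derivatives grows with the level.

### New results

Given $0=\delta_0<\delta_1<\cdots$, let $L$ be the sc-Hilbert space of real sequences with norms
$$\|x\|_i^2=\sum_{n\ge1}e^{2\delta_in}x_n^2 .$$
Our constructions need the first hypothesis below. Our positive results need the second.

* **(Sum)** $E$ is sc-isomorphic to $L\oplus E'$ for some weights $\delta_i$ and some $E'$.
* **(Int)** $\|v\|_1^2\le C\|v\|_0\|v\|_2$ for all $v\in E_2$.

Both hold for $E_i=H^{k+i}(M)$, where $M$ is a closed manifold of positive dimension. For (Sum), use Weyl's law to pick Laplace eigenfunctions with eigenvalues comparable to $e^{2n}$. Condition (Int) is the Cauchy–Schwarz inequality in an eigenbasis.

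The scale $H^{i,\delta_i}(\mathbb R)$ of [FZW] satisfies (Sum) for every choice of weights: project $L^2$-orthogonally onto the span of the translates $\beta(\cdot-n)$, $n\ge1$, of a bump function supported in $(0,1)$. It satisfies (Int) when $\delta_2\ge2\delta_1$, by integration by parts.

**Definition.** Let $Z$ be metrizable. A proper continuous map $p:Z\to\mathbb R^d$ is a *σ-covering* if $\mathbb R^d$ is a countable union of compact sets $C$ over which $p$ is a trivial finite covering. This means that $p^{-1}(C)$ is a disjoint union of finitely many compact sets, possibly none, each mapped homeomorphically onto $C$.

**Theorem A (classification of zero sets).**

1. Assume (Sum), and let $p:Z\to\mathbb R^d$ be a σ-covering. There are a nondegenerate family $h:\mathbb R^d\oplus E\to E$ and a map $\iota:Z\to E_\infty$ such that $(p,\iota)$ is a homeomorphism of $Z$ onto the whole zero set $h^{-1}(0)$, in the topology of every level $0\le m\le\infty$. Moreover $h_t(x)-x\in E_\infty$ for all $(t,x)$, and $\iota\circ\zeta$ is smooth for every continuous section $\zeta$ of $p$ over an open set.
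2. Conversely, assume (Int) and let $h$ be a nondegenerate family. Give $Z=h^{-1}(0)\cap(\mathbb R^d\times E_2)$ the level 2 topology. If the projection $Z\to\mathbb R^d$ is proper, for example if $Z$ is compact, then it is a σ-covering.

By Baire's theorem, part 2 yields a generic implicit function theorem: over a dense open set of parameters, $Z$ is locally a finite, possibly empty, disjoint union of continuous graphs.

In particular, having finite fibres is not enough. If $(q_n)$ enumerates $\mathbb Q\cap[0,1]$, the compact set $([0,1]\times\{0\})\cup\{(q_n,1/n):n\geq1\}$, projected to its first coordinate, does not occur.

**Corollary B.** Assume (Sum).

1. *(Q2: yes.)* There are a nondegenerate family $h:\mathbb R\oplus E\to E$ and a smooth curve $z:\mathbb R\to E_\infty$ such that $h_t^{-1}(0)=\{0,z(t)\}$, and $z(t)=0$ exactly for $t\le0$.
2. *(Q1: no.)* There is a nondegenerate $s:E\to E$ with $s(0)=0$ that is injective on no $E_\infty$-neighbourhood of $0$, and whose image contains no such neighbourhood.
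3. Every compact polyhedron of dimension at most $d$, and every closed subset of $\mathbb R^d$, is homeomorphic to the zero set of a nondegenerate $d$-parameter family.

Part 1 is [FZW, Theorem 2.5] on the same space, now with every partial differential invertible. The next two theorems treat the stronger hypothesis.

**Theorem C (nowhere dense image).** Assume (Sum). There is an injective, strongly nondegenerate $s:E\to E$ with $s(0)=0$ such that $s(E_0)\cap E_m$ is nowhere dense in $E_m$ for every $0\le m\le\infty$. There is also $y\in E_\infty$ such that $s(x)=ty$ has no solution $x\in E_0$ for any $t\ne0$.

So the tame estimates in the Nash–Moser theorem cannot be replaced by sc-smoothness, even if one asks only for a level 0 solution.

**Theorem D (sharp threshold for injectivity).**

1. Assume (Int), and let $2\le m\le\infty$. A strongly nondegenerate map is locally injective on $E_m$. A nondegenerate map is locally injective on a dense open subset of $E_m$.
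2. Assume (Sum). There is a strongly nondegenerate map that is injective on no nonempty open subset of $E_0$ or of $E_1$.

By Corollary B(2), the dense open set in part 1 need not be all of $E_m$.

Three ingredients are borrowed. Finite-rank perturbations that escape to infinity come from [HWZ1, FZW]. Lemma 3 generalizes the diagonal multipliers of [FZW, Theorem 4.1]. Lemma 5 adapts the interpolation argument for injectivity in the Nash–Moser theorem [Ham, Part III].

All constructions are made on $L$. Extending them by the identity on $E'$ preserves every asserted property.

## 2. Criteria for sc-smoothness

**Lemma 1.** Let $f:X\to F$ and $\Lambda:TX\to F$ be sc$^0$, with $\Lambda$ linear in its second argument. Suppose that for $x,v\in X_\infty$, the vector $\Lambda(x,v)$ is the derivative in $F_0$ of $f$ at $x$ in direction $v$. Then $f$ is sc$^1$ and $df(x)v=\Lambda(x,v)$.

*Proof.* The identity $f(x+v)-f(x)=\int_0^1\Lambda(x+\tau v,v)\,d\tau$ extends by density to $x,v\in X_1$. The unit ball of $X_1$ is relatively compact in $X_0$, so
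$$\sup_{\|v\|_1\le1}\|\Lambda(x',v)-\Lambda(x,v)\|_0\to0\quad\text{as }x'\to x\text{ in }X_1 .$$
These two facts give the remainder estimate. ∎

**Lemma 2.** Let $f_\nu:X_0\to F_\infty$ be Fréchet smooth into every $F_i$. Suppose that for all $i,k\ge0$ the series
$$\sum_\nu D^kf_\nu(x)(v_1,\dots,v_k)$$
converges in $F_i$, uniformly on compact subsets of $X_{i+k}\times(X_{i+k-1})^k$ (of $X_i$ if $k=0$). Then $\sum f_\nu$ is sc-smooth and can be differentiated termwise.

*Proof.* A point on level $i$ of $T^kX$ is a tuple $(x_A)_{A\subset\{1,\dots,k\}}$ with $x_A\in X_{i+k-|A|}$. The $A$-component of $T^kf_\nu$ is the sum of $D^jf_\nu(x_\emptyset)(x_{A_1},\dots,x_{A_j})$ over all partitions of $A$ into nonempty sets $A_1,\dots,A_j$.

Put $i'=i+k-|A|$. Since $j\le|A|$ and $|A_l|\le|A|-j+1$, we have $x_\emptyset\in X_{i'+j}$ and $x_{A_l}\in X_{i'+j-1}$. Hence $\Phi_k=\sum_\nu T^kf_\nu$ converges uniformly on compact subsets of each level, and so is sc$^0$.

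Segments are compact, so we may differentiate termwise along them. Lemma 1 then shows that $\Phi_k$ is sc$^1$ with $T\Phi_k=\Phi_{k+1}$. ∎

Let $e_n$ be the coordinate vectors of $L$. A sequence of *blocks* is a sequence of disjoint finite sets $B_\nu\subset\mathbb N$. We write $P_\nu$ for their coordinate projections. Different blocks are orthogonal on every level, and $\sum_{\nu\ge N}\|P_\nu x\|_i^2\to0$ uniformly on compact subsets of $L_i$. This gives the following fact.

**(O)** A series whose $\nu$-th term is supported in $B_\nu$ and has $L_i$-norm at most $C\|P_\nu x\|_i$ converges in $L_i$, uniformly for $x$ in a compact subset of $L_i$.

**Lemma 3.** Let $\kappa_\nu:X_0\to[0,1]$ be smooth with bounded derivatives of all orders. Let $T_\nu=P_\nu T_\nu P_\nu$ be linear, with $\sup_\nu\|T_\nu\|_{\mathcal L(L_i)}<\infty$ for each $i$. Suppose that
$$\|\kappa_\nu\|_{C^\nu}\,e^{-(\delta_{i+1}-\delta_i)\min B_\nu}\le2^{-\nu}\qquad\text{for all }i\le\nu. \tag{1}$$
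Then $(q,x)\mapsto\sum_\nu\kappa_\nu(q)T_\nu x$ is sc-smooth $X\oplus L\to L$.

*Proof.* We check the hypothesis of Lemma 2. The $k$-th derivative of the $\nu$-th term is a sum of one term $D^k\kappa_\nu(q)(\cdots)\,T_\nu x$ and $k$ terms $D^{k-1}\kappa_\nu(q)(\cdots)\,T_\nu v_l$.

Terms in which $\kappa_\nu$ is not differentiated are covered by (O). In every other term, the argument $w$ of $T_\nu$ is bounded in $L_{i+1}$, and
$$\|P_\nu w\|_i\le e^{-(\delta_{i+1}-\delta_i)\min B_\nu}\|w\|_{i+1}.$$
By (1), these terms are uniformly $O(2^{-\nu})$ for $\nu\ge\max(i,k)$. ∎

Once $\kappa_\nu$ is fixed, (1) holds whenever $\min B_\nu$ is large enough.

**Lemma 4.** A nondegenerate map $s$ is strongly nondegenerate if and only if, for every $i$, the norm $\|ds(x)^{-1}\|_{\mathcal L(E_i)}$ is locally bounded in $x\in E_{i+1}$.

*Proof.* Put $A(x,v)=ds(x)v$ and $R(x,y)=ds(x)^{-1}y$. If $R$ is sc$^0$, its continuity at $(x,0)$ gives the local bound.

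Conversely, assume the bound. The identity
$$R(x',y')-R(x,y)=ds(x')^{-1}\bigl(y'-A(x',R(x,y))\bigr)$$
shows that $R$ is sc$^0$ on $E^1\oplus E$. It also shows that, at smooth points and in smooth directions $(\dot x,\dot y)$, the directional derivative of $R$ is
$$R\bigl(x,\ \dot y-dA(x,R(x,y))(\dot x,0)\bigr).$$
Since $A$ is sc-smooth, this expression is sc$^k$ on $T(E^1\oplus E)$ whenever $R$ is sc$^k$. Lemma 1 and induction on $k$ finish the proof. ∎

## 3. The positive results

Assume (Int), and let $h$ be a nondegenerate family. The sets
$$A_N=\{(t,x)\in\mathbb R^d\times E_2:\ \|v\|_0\le N\|dh_t(x)v\|_0\text{ for all }v\in E_0\}$$
are closed, because $(t,x)\mapsto dh_t(x)v$ is continuous for each $v$. They increase with $N$ and cover $\mathbb R^d\times E_2$.

**Lemma 5.** For each $N$, every point of $\mathbb R^d\times E_2$ has a neighbourhood $U$ with the following property:

$(*_N)$ If $(t,x)\in U\cap A_N$, $(t,x')\in U$ and $h_t(x)=h_t(x')$, then $x=x'$.

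*Proof.* Since $h$ is sc$^2$, the second derivative $d^2h_t(x)(v,v')$ is bilinear in $(v,v')$ and continuous as a map $\mathbb R^d\times E_2\times E_1\times E_1\to E_0$. Hence it is bounded by $C_1\|v\|_1\|v'\|_1$ on a small convex neighbourhood $U$.

For $v=x'-x$, Taylor's formula and (Int) give
$$\|v\|_0\le N\|dh_t(x)v\|_0\le NC_1\|v\|_1^2\le NC_1C\,\|v\|_0\|v\|_2 .$$
If $U$ has diameter less than $(NC_1C)^{-1}$, this forces $v=0$. ∎

**Proof of Theorem D(1).** Take $d=0$. By Lemma 5, the map is locally injective at each $E_m$-interior point of $A_N\cap E_m$. By Baire's theorem, the union of these interiors is dense in $E_m$. In the strongly nondegenerate case it is all of $E_m$, by Lemma 4 with $i=0$. ∎

**Proof of Theorem A(2).** Let $p:Z\to\mathbb R^d$ be the projection. The space $Z$ is σ-compact and metrizable, so we can fix a countable base for it.

Let $t_0\in\mathbb R^d$. The fibre over $t_0$ is compact, and it is discrete by Lemma 5. So it is a finite set $\{z_1,\dots,z_k\}$, contained in some $A_N$. Choose disjoint basic open sets $U_l\ni z_l$ satisfying $(*_N)$. Since $p$ is a closed map, there is a closed ball $D\ni t_0$ with rational centre and radius such that $p^{-1}(D)\subset\bigcup U_l$.

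Each $K_l=U_l\cap p^{-1}(D)$ is closed in $p^{-1}(D)$, hence compact. Therefore
$$C=D\cap\bigcap_{l=1}^k p(K_l\cap A_N)$$
is compact and contains $t_0$. By $(*_N)$, each $K_l$ has exactly one point over each $t\in C$. Thus $p:K_l\cap p^{-1}(C)\to C$ is a continuous bijection of compact metric spaces, and $p$ is a trivial covering over $C$.

There are only countably many choices of $(N,D,U_1,\dots,U_k)$. So countably many such sets $C$ cover $\mathbb R^d$. ∎

## 4. Realizing zero sets

For each $k\ge0$ there is a local diffeomorphism $\mathbb R^2\to\mathbb R^2=\mathbb C$ with exactly $k$ zeros. One is
$$(u,v)\mapsto e^{u+\sqrt{-1}\,\theta(v)}-1,$$
where $\theta:\mathbb R\to(0,(2k+1)\pi)$ is a diffeomorphism. We insert such maps over prescribed open sets of parameters.

### The basic construction

We start from the following data:

* an infinite set $I\subset\mathbb N$, with $L(I)\subset L$ the subspace of sequences supported in $I$;
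* open sets $\Omega_N\subset\mathbb R^d$, such that each point lies in only finitely many of them;
* local diffeomorphisms $g_N:\mathbb R^2\to\mathbb R^2$ with finite zero sets $W_N$.

For each $N$, choose countably many pairs of functions $b,\kappa\in C_c^\infty(\Omega_N,[0,1])$. We require that $\sum b^2=1$ on $\Omega_N$, that $\kappa=1$ on $\operatorname{supp}b$, and that the supports of the $\kappa$'s are locally finite in $\Omega_N$. Enumerate all these pairs as $(b_\nu,\kappa_\nu)$, and let $N(\nu)$ be the corresponding index $N$. Each $t$ lies in only finitely many of the sets $\operatorname{supp}\kappa_\nu$.

Choose two-element blocks $B_\nu\subset I$ satisfying (1). Write $x^\nu\in\mathbb R^2$ for the coordinates of $x$ in $B_\nu$. Choose $r_\nu>0$ such that
$$r_\nu\|b_\nu\|_{C^\nu}\,e^{\delta_\nu\max B_\nu}\,|w|\le2^{-\nu}\qquad\text{for all }w\in W_{N(\nu)}. \tag{2}$$
For $t\in\Omega_N$ and $N(\nu)=N$, put
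$$w_N(t,x)=\sum_{N(\mu)=N}\frac{b_\mu(t)}{r_\mu}\,x^\mu,\qquad G_\nu(t,x)=x^\nu+r_\nu b_\nu(t)\bigl(g_N(w_N)-w_N\bigr).$$
For $t\notin\Omega_{N(\nu)}$ put $G_\nu=x^\nu$. Since $b_\nu$ has compact support in $\Omega_{N(\nu)}$, each $G_\nu$ is a smooth function of $t$ and finitely many coordinates of $x$.

Regard $\kappa_\nu G_\nu$ as a map $\mathbb R^d\times L_0(I)\to L_\nu$ with values supported in $B_\nu$. Choose $\varepsilon_\nu>0$ so that $\varepsilon_\nu\kappa_\nu G_\nu$ has $C^\nu$-norm at most $2^{-\nu}$ on the ball of radius $\nu$.

Define $h:\mathbb R^d\oplus L(I)\to L(I)$ by leaving the coordinates outside the blocks unchanged and setting
$$h(t,x)^\nu=(1-\kappa_\nu)x^\nu+\varepsilon_\nu\kappa_\nu G_\nu=(1-\kappa_\nu+\varepsilon_\nu\kappa_\nu)\,G_\nu. \tag{3}$$
The two expressions agree because $(1-\kappa_\nu)b_\nu=0$.

**Lemma 6.** The map $h$ is a nondegenerate family, and $h_t(x)-x$ has finite support. The zeros of $h_t$ are obtained by choosing $\omega_N\in W_N$ for each $N$ with $t\in\Omega_N$, and setting
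$$x^\nu=r_\nu b_\nu(t)\,\omega_{N(\nu)}\quad\text{whenever }t\in\Omega_{N(\nu)},$$
with all other coordinates zero.

*Proof.* By the first expression in (3),
$$h(t,x)=x-\sum\kappa_\nu(t)P_\nu x+\sum\varepsilon_\nu\kappa_\nu G_\nu .$$
The first sum is sc-smooth by Lemma 3, and the second by Lemma 2.

Fix $t$. The map $h_t$ is the product of a map on the finitely many blocks with $\kappa_\nu(t)\ne0$ and the identity on all other coordinates. The scalar factors in the second expression in (3) are positive and independent of $x$. So it suffices to study $(G_\nu)$ on those blocks.

This map splits as a product over the indices $N$ with $t\in\Omega_N$. In the coordinates $\xi^\nu=x^\nu/r_\nu$ on source and target, the $N$-th factor is
$$\xi\mapsto(\xi-JJ^*\xi)+Jg_N(J^*\xi),\qquad Jw=(b_\nu(t)w)_\nu .$$
Here $J$ is a Euclidean isometric embedding, because $\sum_{N(\nu)=N} b_\nu(t)^2=1$. So this factor is linearly conjugate to $\mathrm{id}\times g_N$. It is therefore a local diffeomorphism with zero set $J(W_N)$. ∎

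### Proof of Theorem A(1)

*Step 1: embed $Z$ in a zero set.* Write $\mathbb R^d=\bigcup_{N\ge1} C_N$, where $C_N$ is compact and $p$ is a trivial covering with $k_N$ sheets over $C_N$. Choose $g_N$ with $k_N$ zeros.

The sheets over $C_N$ have disjoint open neighbourhoods in $Z$. Since $p$ is closed, these neighbourhoods cover $p^{-1}(U_N)$ for some open $U_N\supset C_N$. We obtain a locally constant map
$$\omega_N:p^{-1}(U_N)\to W_N$$
that is injective on each fibre over $C_N$. Put
$$\Omega_N=U_N\setminus(C_1\cup\dots\cup C_{N-1}).$$
If $N$ is the first index with $t\in C_N$, then $t\in\Omega_N$, and $t\notin\Omega_M$ for all $M>N$. So the basic construction applies. Take $I$ to be the even integers, and call the resulting family $h'$.

Define $\iota:Z\to L_\infty(I)$ by
$$\iota(z)^\nu=r_\nu\, b_\nu(p(z))\,\omega_{N(\nu)}(z)\quad\text{whenever }p(z)\in\Omega_{N(\nu)},$$
with all other coordinates zero. Each block is a continuous function of $z$. By (2), the sum of the blocks converges uniformly on every level, so $\iota$ is continuous.

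If $\zeta$ is a continuous local section of $p$, then $\omega_N\circ\zeta$ is locally constant where it is defined. So (2) also shows that $\iota\circ\zeta$ is smooth.

By Lemma 6, $(p,\iota)$ maps $Z$ into the zero set of $h'$. It is injective, because points over $t$ are separated by $\omega_N$ for the first $N$ with $t\in C_N$. It is proper because $p$ is proper. Hence it is a closed embedding on every level $m\le\infty$.

*Step 2: remove the other zeros.* The set $(p,\iota)(Z)$ is closed in the separable Hilbert space $\mathbb R^d\times L_0(I)$. It is therefore the zero set of a Fréchet smooth real function $\varphi$. To construct $\varphi$, write the complement as a countable union of open balls, and sum bump functions positive on exactly these balls with sufficiently small positive coefficients. The function $\varphi$ is sc-smooth by Lemma 2.

Apply the basic construction again, now with the odd integers $I'$, with $d=1$, with the single open set $\mathbb R\setminus\{0\}$, and with a map $g$ that has no zeros. This gives a nondegenerate family $h''$ on $L(I')$ whose zero set is $\{(0,0)\}$. On $L=L(I)\oplus L(I')$ define
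$$h(t,x,x')=\bigl(h'(t,x),\ h''(\varphi(t,x),x')\bigr).$$
This map is sc-smooth. Its partial differential in $(x,x')$ is block triangular with invertible diagonal blocks. Its zero set is exactly $(p,\iota)(Z)\times\{0\}$. Finally, $h_t-\mathrm{id}$ takes values in finitely supported sequences. ∎

**Remark.** The sc-differential is defined only at points of level 1, whereas [FZW] also evaluate their explicit differentials at points of level 0. This is possible here too. At any level 0 point, termwise differentiation of (3) changes the identity in only finitely many blocks. The arguments above show that the resulting operator $dh_t(x)$ is an sc-isomorphism. So Q1 and Q2 are answered under that reading as well.

### Proof of Corollary B

In (1) and (2), $p$ is the first coordinate of $\mathbb R^2$.

(1) Take $Z=(\mathbb R\times\{0\})\cup\{(t,t):t\ge0\}$. Its two continuous sections give smooth curves $z_0,z_1:\mathbb R\to E_\infty$ that agree exactly for $t\le0$. Replace $h(t,x)$ by $h(t,x+z_0(t))$, and put $z=z_1-z_0$.

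(2) Take $Z=\{(t,\pm t):t\ge0\}$, and translate in $x$ so that $\iota(0,0)=0$. The map $s(t,x)=(t,h_t(x))$ is nondegenerate on $\mathbb R\oplus E$. For $t>0$, the two distinct points $(t,\iota(t,\pm t))$ have the same image, and they tend to $0$ on every level as $t\to0$. No point $(t,0)$ with $t<0$ lies in the image. Finally $\mathbb R\oplus E\cong E$, since shifting coordinates gives $\mathbb R\oplus L\cong L$.

(3) The inclusion of a closed subset of $\mathbb R^d$ is a σ-covering, since the subset and its complement are σ-compact.

For a finite simplicial complex of dimension at most $d$, fix a $d$-simplex $\Delta\subset\mathbb R^d$ with vertices $v_0,\dots,v_d$. Send the barycentre of each $k$-simplex to $v_k$, and extend affinely over the barycentric subdivision. The preimage of each open face of $\Delta$ is a finite disjoint union of open simplices, each mapped homeomorphically onto that face. The open faces and $\mathbb R^d\setminus\Delta$ are σ-compact, so this map is a σ-covering. ∎

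## 5. Proof of Theorem C

The idea is to use operators $1-T$, with $T$ a truncated shift, whose inverses are uniformly bounded on levels below $j$ and very large on level $j$. Such an operator is switched on only by a coordinate that is large on level $j+1$, which is compatible with Lemma 4. Its inverse produces a coordinate that is large on level $j$, and this switches on the next operator. The process descends to level 0.

### Construction

Put $\sigma_0=-1$ and $\sigma_j=(\delta_{j-1}+\delta_j)/2$ for $j\ge1$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $[-1,1]$ and $1$ outside $(-2,2)$.

Divide the indices $\nu=1,2,\dots$ into consecutive *runs* $K=1,2,\dots$, where run $K$ has $K+2$ members. Give these members the *types* $K,K-1,\dots,0,-1$, in that order. Write $K_\nu$ and $j_\nu$ for the run and the type of $\nu$.

We choose intervals of integers $B_\nu=[a_\nu,b_\nu]$ inductively, starting from $b_0=0$. If $\nu$ begins a run, put $\kappa_\nu\equiv1$. Otherwise put
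$$\kappa_\nu(x)=\chi\bigl(e^{\delta_{j_\nu+1}\,b_{\nu-1}}\,x_{b_{\nu-1}}\bigr).$$
Choose $a_\nu>b_{\nu-1}$ so that (1) holds, and set $\eta_\nu=e^{-a_\nu^2}$. If $j_\nu=-1$, put $b_\nu=a_\nu$. If $j=j_\nu\ge0$, choose $b_\nu>a_\nu$ so large that
$$e^{\delta_jb_\nu}\,e^{-\sigma_j(b_\nu-a_\nu)}\,\eta_\nu>2K_\nu. \tag{4}$$
This is possible because $\delta_j>\sigma_j$.

For $j=j_\nu\ge0$, define $T_\nu e_n=e^{-\sigma_j}e_{n+1}$ for $a_\nu\le n<b_\nu$, and $T_\nu e_n=0$ for all other $n$. Then $T_\nu$ is nilpotent, and
$$\|T_\nu\|_{\mathcal L(L_i)}=e^{\delta_i-\sigma_j}\le e^{\delta_i+1}. \tag{5}$$
Define
$$s(x)=x-\sum_{j_\nu\ge0}\kappa_\nu(x)T_\nu x+\sum_{j_\nu=-1}\kappa_\nu(x)\Bigl(\frac{\eta_\nu}{2K_\nu}\tanh x_{a_\nu}-x_{a_\nu}\Bigr)e_{a_\nu}.$$

The first sum is sc-smooth by Lemma 3, with $X=L$ and $q=x$. A term of the second sum vanishes unless $|x_{b_{\nu-1}}|>1$, so that sum is locally finite on $L_0$. Hence $s$ is sc-smooth. Clearly $s(0)=0$.

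### Injectivity

The map $s$ leaves the coordinates outside the blocks unchanged. The function $\kappa_\nu$ depends only on the preceding block. For a fixed value of $\kappa_\nu$, the map on $B_\nu$ is either unipotent linear or a strictly increasing function of one variable. So $s(x)$ determines $x$ block by block.

### Strong nondegeneracy

Fix $i$ and $x^0\in L_{i+1}$, and let $V=\{x:\|x-x^0\|_{i+1}<1/2\}$. For all large $n$ we have $e^{\delta_{i+1}n}|x_n|\le1$ throughout $V$. Only finitely many runs begin with a type at most $i$. Consequently,
$$\kappa_\nu\equiv0\text{ on }V\quad\text{for all but finitely many }\nu\text{ with }j_\nu\le i. \tag{6}$$

Write $ds(x)=A+\sum_\nu N_\nu$, where $N_\nu$ is the term in which $\kappa_\nu$ is differentiated. The operator $A$ is block diagonal, and it is the identity outside the blocks.

On a block of type $j>i$, we have $A=1-\kappa_\nu T_\nu$. By (5), its inverse has $L_i$-norm at most $(1-e^{\delta_i-\sigma_{i+1}})^{-1}$.

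By (6), $A$ is the identity on all but finitely many of the other blocks. On each exceptional block, $A$ is either $1-\kappa_\nu T_\nu$ or the positive number
$$1-\kappa_\nu+\kappa_\nu\frac{\eta_\nu}{2K_\nu\cosh^2x_{a_\nu}} .$$
In both cases the inverse is bounded on $V$. Thus $\|A^{-1}\|_{\mathcal L(L_i)}$ is bounded on $V$.

For $j_\nu\ge0$ and $\nu\ge i$, (1) and (5) give
$$\|N_\nu\|_{\mathcal L(L_i)}\le\|\kappa_\nu\|_{C^1}\|T_\nu x\|_i\le e^{\delta_i+1}2^{-\nu}\|x\|_{i+1}.$$
By (6), only finitely many other $N_\nu$ are nonzero on $V$, and each is bounded there. So, with $M_\nu=A^{-1}N_\nu$, the sum $\sum\|M_\nu\|$ is bounded on $V$.

The operator $M_\nu$ reads only block $\nu-1$ and takes values in block $\nu$. Hence $M_\mu M_\nu=0$ unless $\mu=\nu+1$. For $M=\sum M_\nu$ it follows that
$$\sum_{r\ge0}\|M^r\|\le\prod_\nu(1+\|M_\nu\|)\le\exp\sum_\nu\|M_\nu\| .$$
Therefore $ds(x)=A(1+M)$ is invertible on $L_i$, and its inverse is bounded uniformly on $V$. By Lemma 4, $s$ is strongly nondegenerate.

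### The image

Let $y=\sum_\nu\eta_\nu e_{a_\nu}$, which lies in $L_\infty$. Let $y^0$ be finitely supported and let $t\ne0$. We show that $y^0+ty$ is not in the $L_0$-closure of $s(L_0)$.

Choose $K\ge1/|t|$ so large that $y^0$ vanishes on the blocks of run $K$. Let $W\subset L_0$ be the set of $w$ such that, for every $\nu$ in this run,
$$e^{\delta_{j_\nu}b_\nu}\bigl|\bigl((1-T_\nu)^{-1}w\bigr)_{b_\nu}\bigr|>2\quad\text{if }j_\nu\ge0,\qquad\quad |w_{a_\nu}|>\frac{\eta_\nu}{2K}\quad\text{if }j_\nu=-1 .$$
The set $W$ is open. It contains $y^0+ty$ by (4), because the $b_\nu$-coordinate of $(1-T_\nu)^{-1}e_{a_\nu}$ is $e^{-\sigma_{j_\nu}(b_\nu-a_\nu)}$.

Suppose $s(x)=w\in W$. The first member of the run has $\kappa_\nu(x)=1$. Whenever $\kappa_\nu(x)=1$ and $j_\nu\ge0$, we have $P_\nu x=(1-T_\nu)^{-1}P_\nu w$. The definition of $W$ then gives $\kappa_{\nu+1}(x)=1$. By induction, $\kappa_\nu(x)=1$ for the last member of the run. For that $\nu$,
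$$|w_{a_\nu}|=\frac{\eta_\nu}{2K}\,|\tanh x_{a_\nu}|<\frac{\eta_\nu}{2K},$$
which contradicts $w\in W$.

The points $y^0+ty$ are dense in every $L_m$, $0\le m\le\infty$. So $s(L_0)\cap L_m$ is nowhere dense in $L_m$. Taking $y^0=0$ gives the last assertion of the theorem. ∎

## 6. Proof of Theorem D(2)

We roll up one coordinate at a time, using the thin direction created by the previous step. The point is that the distortions of the successive steps do not accumulate.

### Rolling up a strip

Let $\ell\ge4R>0$. Choose a smooth $c:\mathbb R\to[0,1/R]$ with $c(u)=0$ for $|u|\le\ell$ and $c(u)=1/R$ for $|u|\ge\ell+R$. Let $\gamma:\mathbb R\to\mathbb C$ be the unit speed curve with curvature $c$, $\gamma(0)=0$ and $\gamma'(0)=1$.

Both ends of $\gamma$ run around circles of radius $R$. Hence $\gamma$ stays within distance $3R$ of the segment $[-\ell,\ell]$. Put
$$\Phi_{\ell,R}(u,v)=\gamma(u)+\sqrt{-1}\,v\,\gamma'(u)\in\mathbb C=\mathbb R^2 .$$
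On the strip $|v|\le R/2$, this smooth map has the following properties.

* It is the identity for $|u|\le\ell$.
* Its values lie in $[-2\ell,2\ell]\times[-4R,4R]$.
* $|D\Phi_{\ell,R}(\dot u,\dot v)|^2=\theta^2\dot u^2+\dot v^2$, where $\theta=1-vc(u)\in[\frac12,\frac32]$.
* It is $2\pi R$-periodic in $u$ for $u\ge\ell+R$.

### One block

For $K\ge1$, choose a block $B_K=\{n_0>n_1>\dots>n_K\}$ such that the numbers $\ell_j=2^{-j}e^{-\delta_1n_j}$ satisfy
$$\ell_j\ge e^{-\delta_2n_j}\quad(0\le j\le K),\qquad \ell_j\ge16\,\ell_{j-1}\quad(1\le j\le K).$$
It suffices to take $n_K$ and all the gaps $n_{j-1}-n_j$ large. In particular the blocks can be chosen disjoint.

Write $u_j=x_{n_j}$ and $R_j=4\ell_{j-1}$. Fix a smooth $\alpha:\mathbb R\to(-2,2)$ with $0<\alpha'\le1$ that is the identity on $[-1,1]$. Define a smooth map $g_K(u_0,\dots,u_K)=(w_0,\dots,w_K)$ by
$$v_0=\ell_0\,\alpha(u_0/\ell_0),\qquad (v_j,w_{j-1})=\Phi_{\ell_j,R_j}(u_j,v_{j-1})\quad(1\le j\le K),\qquad w_K=v_K .$$
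Inductively $|v_{j-1}|\le2\ell_{j-1}=R_j/2$, so the listed properties apply at every step. In particular $|w_j|\le16\ell_j$ for all $j$. We record four facts.

**(a) If $\|u\|_2\le1$, then $g_K(u)=u$.** In this case $|u_j|\le\ell_j$ for all $j$, so every step is the identity.

**(b) $\|g_K(u)\|_1\le65\|u\|_1$ for all $u$.** This is clear if $|u_j|\le\ell_j$ for all $j$. Otherwise let $J$ be the first index with $|u_J|>\ell_J$. Then $\|u\|_1>2^{-J}$, and $w_j=u_j$ for $j<J-1$. Hence
$$\|g_K(u)\|_1\le\|u\|_1+\sum_{j\ge J-1}16\cdot2^{-j}\le65\|u\|_1 .$$

**(c) $Dg_K(u)$ is invertible and has level 0 norm at most $3/2$. If $\|u\|_1\le1$, its inverse has level 0 norm at most $2$.** At step $j$ we have $\dot v_j^2+\dot w_{j-1}^2=\theta_j^2\dot u_j^2+\dot v_{j-1}^2$. Summing over $j$ gives
$$\|Dg_K(u)\dot u\|_0^2=\alpha'(u_0/\ell_0)^2\,\dot u_0^2+\sum_{j=1}^K\theta_j^2\dot u_j^2,\qquad\theta_j\in[\tfrac12,\tfrac32].$$
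If $\|u\|_1\le1$, then $|u_0|\le\ell_0$, so $\alpha'(u_0/\ell_0)=1$.

**(d) $g_K$ identifies two distinct points of level 1 norm at most $3\cdot2^{-K}$.** Take $u_j=0$ for $j<K$, and take $u_K$ equal to $\ell_K+R_K$ or to $\ell_K+(1+2\pi)R_K$.

### The map

Let $s$ act by $g_K$ on each block $B_K$ and by the identity on the remaining coordinates. Thus
$$s=\mathrm{id}+\sum_K(g_K-\mathrm{id})\circ P_K .$$

We check the hypothesis of Lemma 2. If $i+k\ge2$, the base point $x$ ranges over a compact subset of $L_2$. There $\|P_Kx\|_2<1$ for all large $K$, so the series is finite by (a). The remaining cases are $(i,k)=(0,0),(0,1),(1,0)$. They follow from (O), using (b), (c) and $g_K(0)=0$. So $s$ is sc-smooth.

The differential $ds(x)$ is block diagonal with invertible blocks. Let $V$ be a ball of radius $1/2$ in $L_{i+1}$. For all large $K$ we have $\|P_Kx\|_{i+1}<1$ on $V$. For such $K$, the inverse of the $K$-th block has norm at most $2$ if $i=0$, by (c). It is the identity if $i\ge1$, by (a). The finitely many remaining blocks have bounded inverses on $V$, by finite-dimensional compactness. So $s$ is strongly nondegenerate by Lemma 4.

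Finally, every nonempty open subset of $L_0$ or $L_1$ contains an $L_1$-ball around a finitely supported point $x$. For large $K$ we have $P_Kx=0$. Adding the two points from (d) to $x$ then gives two distinct points of this ball with the same image. ∎
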